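\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[body={16cm,23cm},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}

\title[Symmetry of minimizers: a short proof]{A short proof of the symmetry of minimizers\\ of a Gaussian isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
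\small
\noindent{\bf Abstract.}
Barchiesi and Julin proved that, for volumes close to one, the Gaussian perimeter plus a multiple of the squared norm of the barycenter is minimized by half-spaces when the multiple is below a threshold, and by symmetric strips when it is above. We give a short proof, with an explicit range of volumes that does not depend on the dimension. The planar case, which is the longest part of the original proof, is settled by a Wronskian identity for the components of the normal.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\noindent
By the theorem of Borell \cite{Bor} and Sudakov--Tsirelson \cite{ST}, half-spaces minimize the Gaussian perimeter at fixed Gaussian measure. Barthe \cite{Bar} asked what replaces them when the competitors must be symmetric, and showed that for coordinate-wise symmetric sets and a certain anisotropic perimeter the answer is a strip or its complement. For the usual perimeter one expects a round cylinder or its complement; see Heilman \cite{He} for this conjecture and for partial results. Recently Barchiesi, Cagnetti and Julin \cite{BCJ} introduced a rearrangement adapted to coordinate-wise symmetric sets, and Milman \cite{Mil} used their results to prove the conjecture in the plane.

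In arbitrary dimension, Barchiesi and Julin \cite{BJ} proved that the strip is optimal for volumes close to one. They obtained this from a stronger theorem, in which the symmetry constraint is replaced by a penalization of the barycenter. The purpose of this paper is to give a short proof of that theorem. We know of no earlier proof other than the one in \cite{BJ}.

We keep the normalizations of \cite{BJ}. Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $\Ha^{n-1}_\gamma:=(2\pi)^{-\frac{n-1}{2}}e^{-|x|^2/2}\,\Ha^{n-1}$. The Gaussian perimeter and the barycenter of a set $E$ are
\[
P_\gamma(E):=\Ha^{n-1}_\gamma(\partial^*E),\qquad b(E):=\int_E x\,d\gamma ,
\]
where $\partial^*E$ is the reduced boundary, and $P_\gamma(E)=\infty$ if $E$ does not have locally finite perimeter. Sets are identified up to null sets. For $\omega\in\Sf^{n-1}$ consider the half-space and the strip
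\[
H_{\omega,s}:=\{\la x,\omega\ra<s\},\qquad D_{\omega,s}:=\{|\la x,\omega\ra|<a(s)\},
\]
with $a(s)$ determined by $\gamma(D_{\omega,s})=\gamma(H_{\omega,s})=:\phi(s)$. Their perimeters are $P_H:=e^{-s^2/2}$ and $P_D:=2e^{-a(s)^2/2}$, and $|b(H_{\omega,s})|=b_s:=P_H/\sqrt{2\pi}$. The functional to be minimized is
\[
\F_\varrho(E):=P_\gamma(E)+\varrho\sqrt{\pi/2}\,|b(E)|^2 .
\]
It takes the same value on half-spaces and on strips when $\varrho$ equals
\[
\varrho_s:=2\sqrt{2\pi}\,(P_D-P_H)/P_H^2 .
\]

\begin{mtheorem}
Let $n\geq1$ and $s\geq 200$. Then $\varrho_s>0$, and the minimizers of $\F_\varrho$ under the constraint $\gamma(E)=\phi(s)$ are exactly the half-spaces $H_{\omega,s}$ if $0\leq\varrho<\varrho_s$, and exactly the strips $D_{\omega,s}$ if $\varrho>\varrho_s$. If $\varrho=\varrho_s$, they are the sets of these two families.
\end{mtheorem}

We have not optimized the number $200$. The case $\varrho=\varrho_s$ says that
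\[
P_\gamma(E)-P_H\geq (P_D-P_H)\bigl(1-|b(E)|^2/b_s^2\bigr)\qquad\text{whenever }\gamma(E)=\phi(s),
\]
with equality only for half-spaces and strips. Since $|b(E)|\leq b_s$, the two consequences drawn in \cite{BJ} follow at once.

\begin{corollary}
If $s\geq200$, $\gamma(E)=\phi(s)$ and $E=-E$, then $P_\gamma(E)\geq P_D$, with equality only for the strips $D_{\omega,s}$.
\end{corollary}

\begin{corollary}
If $s\geq200$ and $\gamma(E)=\phi(s)$, then $P_\gamma(E)-P_H\geq c_s(b_s-|b(E)|)$, where $c_s=(P_D-P_H)/b_s$. The strips show that this constant is optimal.
\end{corollary}

The framework of the proof is due to Barchiesi, Brancolini and Julin \cite{BBJ}: one penalizes the volume and tests the second variation with the components of the normal $\nu$ (see also \cite{MR,Ro}). The standard facts on existence, regularity and variations that we need are quoted from \cite{BBJ}. No result of \cite{BJ} is assumed, but we borrow several of its ideas. These are the Caccioppoli estimate for the position vector, the test functions $\nu_\omega-\bar\nu_\omega$, and the choice of a direction $\omega$ for which $\nu_\omega$ is uncorrelated with the dominant coordinate. Section~\ref{sec2d} condenses Theorem~2 and Lemma~2 of \cite{BJ} into one argument (the numbering is that of the arXiv version of May 2018).

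After that step one configuration remains, which was also identified in \cite{BJ}: two almost flat sheets, not parallel, joined by a neck of small measure. In \cite{BJ} it is excluded in about ten pages, by locating the boundary, estimating the sheets and the neck, and localizing the second variation to each sheet. The new observation here is that this configuration already violates the \emph{Euler equation}. The barycenter term exerts a torque on each sheet, and the neck is too light to transmit it. The balance of torques is the identity \eqref{wronskian}, and one test function in it gives a contradiction (Section~\ref{sec1d}). The one dimensional problem also becomes short, because an asymmetric interval that solves the Euler equation violates the inequality \eqref{master} already used in Section~\ref{sec2d}.

\section{Notation and set-up}

\noindent
Throughout, $s\geq200$. We assume $n\geq2$, since the case $n=1$ follows by passing from $E$ to $E\times\R$.

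We first compare $P_D$ with $P_H$. Let $T(t):=\int_t^\infty e^{-u^2/2}\,du$ and $R(t):=e^{-t^2/2}/T(t)$. Then $(\ln T)'=-R$ and $(\ln R)'=R-t$, and the classical bounds for the Mills ratio \cite{Go} read $t<R(t)<t+1/t$ for $t>0$. The number $a=a(s)$ satisfies $2T(a)=T(s)$. Hence $\ln2=\int_s^aR\geq s(a-s)$, and the ratio $q:=P_D/P_H=R(a)/R(s)$ satisfies
\begin{equation}\label{q}
0<\ln q\leq\frac{a-s}{s}\leq\frac{\ln2}{s^2}.
\end{equation}
In particular $\varrho_s>0$, $q\leq1+s^{-2}$, and $P_D=qR(s)T(s)\leq(s+\frac12)T(s)$.

Now define, on all Borel sets,
\[
\G(E):=\F_{\varrho_s}(E)+\Lambda\sqrt{2\pi}\,|\gamma(E)-\phi(s)|,\qquad\Lambda:=s+1 .
\]
\emph{It suffices to prove that every minimizer of $\G$ is one of the sets $H_{\omega,s}$, $D_{\omega,s}$.} Indeed, $\G$ has a minimizer (Theorem~\ref{standard} below) and equals $P_D$ on all these sets, so the case $\varrho=\varrho_s$ of the Main Theorem follows. For the other values write
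\[
\F_\varrho=\F_{\varrho_s}+(\varrho-\varrho_s)\sqrt{\pi/2}\,|b|^2 .
\]
If $\gamma(E)=\phi(s)$ then $|b(E)|\leq b_s$, because $H_{\omega,s}$ minimizes $\int_E(\la x,\omega\ra-s)\,d\gamma$ for every $\omega$. Thus half-spaces minimize both summands when $\varrho<\varrho_s$, and strips minimize both when $\varrho>\varrho_s$. Any minimizer of $\F_\varrho$ must then minimize both summands too, and this singles out the half-spaces in the first case and the strips in the second.

We write $\Sigma:=\partial^*E$, $\nu$ for the exterior normal, $\nabla$ and $\Delta$ for the tangential gradient and Laplacian, $\Hh$ for the sum of the principal curvatures, and $|B_E|^2=\sum_j|\nabla\nu_j|^2$ for the sum of their squares. For a vector $v$ we set $v_\omega:=\la v,\omega\ra$. The following facts are Propositions 1--3 in \cite[Section~4]{BBJ}, with the area bound taken from the proof of Proposition~2. They are stated there for $s\leq0$, which is equivalent by passing to complements, and with the opposite sign of $\lambda$.

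\begin{theorem}[\cite{BBJ}]\label{standard}
The functional $\G$ has a minimizer. For every minimizer $E$, suitably represented, $\Sigma$ is a smooth hypersurface, relatively open in $\partial E$. The set $\partial E\setminus\Sigma$ is empty if $n<8$ and has Hausdorff dimension at most $n-8$ otherwise. For $y\in\partial E$ and $r<1$ one has $\Ha^{n-1}(\Sigma\cap B_r(y))\leq Cr^{n-1}$, with $C$ locally bounded in $y$. With $b=b(E)$, there is $\lambda\in[-\Lambda,\Lambda]$ such that
\[
\Hh-\la x,\nu\ra+\varrho_s\la b,x\ra=-\lambda\quad\text{on }\Sigma,
\]
and for every $f\in C_c^\infty(\Sigma)$ with $\int_\Sigma f\,d\Ha^{n-1}_\gamma=0$,
\[
\int_\Sigma\bigl(|\nabla f|^2-(|B_E|^2+1-\varrho_s\la b,\nu\ra)f^2\bigr)\,d\Ha^{n-1}_\gamma
+\frac{\varrho_s}{\sqrt{2\pi}}\Bigl|\int_\Sigma fx\,d\Ha^{n-1}_\gamma\Bigr|^2\geq0 .
\]
\end{theorem}

From now on $E$ is a minimizer of $\G$. From $\G(E)\leq P_D\leq(s+\frac12)T(s)$ and $\sqrt{2\pi}(1-\phi(s))=T(s)$ we get
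\begin{equation}\label{apriori}
P_\gamma(E)\leq P_D,\qquad\frac{T(s)}{2s+2}\leq\sqrt{2\pi}\,(1-\gamma(E))\leq2T(s).
\end{equation}
In particular $\frac12<\gamma(E)<1$ and $P_\gamma(E)>0$. Let $\mu$ be the probability measure $\Ha^{n-1}_\gamma/P_\gamma(E)$ on $\Sigma$. The symbols $\E$, $\|\cdot\|$, $\Cov$ and $\sd$ denote the mean, the $L^2$ norm, the covariance and the standard deviation with respect to $\mu$. Set
\[
m:=\E\nu,\qquad\sigma^2:=1-|m|^2=\sum_j\sd(\nu_j)^2,\qquad\kappa:=\frac{\varrho_sP_\gamma(E)}{\sqrt{2\pi}},\qquad\delta:=\sqrt\kappa>0 ,
\]
with $\sigma\geq0$. By \eqref{q} and \eqref{apriori}, $\kappa\leq2q(q-1)\leq2q^2\ln q\leq\frac75s^{-2}$. Since $|\lambda|\leq s+1$,
\begin{equation}\label{small}
\delta\leq\frac1{160},\qquad\delta|\lambda|\leq\frac65 .
\end{equation}
These are the only quantitative bounds on $E$ needed to reduce the problem to dimension one.

The divergence theorem gives $P_\gamma(E)\,m=-\sqrt{2\pi}\,b$, that is, $\varrho_sb=-\kappa m$. Put
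\[
V:=|B_E|^2+\kappa\la m,\nu\ra,\qquad Q(f,g):=\E\bigl[\la\nabla f,\nabla g\ra-Vfg\bigr].
\]
The Euler equation and the second variation condition become
\begin{gather}
\la x,\nu\ra-\Hh=\lambda-\kappa\la m,x\ra,\label{euler}\\
\|f\|^2\leq Q(f,f)+\kappa\,|\E[fx]|^2\qquad\text{if }\E f=0.\label{stable}
\end{gather}

The next lemma collects what we use of these two conditions. We call a function $f$ \emph{admissible} if it is smooth on $\Sigma$ and $\|f\|+\|\nabla f\|<\infty$.

\begin{lemma}
For every $\omega\in\Sf^{n-1}$ the functions $x_\omega$ and $\nu_\omega$ are admissible, and
\begin{align}
\bigl|\E[(x_\omega-\lambda\nu_\omega)f]\bigr|&\leq\|f\|+\|\nabla f\|&&\text{for all admissible }f,\label{position}\\
Q(\nu_\omega,f)&=-\kappa m_\omega\,\E f&&\text{for all bounded admissible }f.\label{normal}
\end{align}
Moreover,
\begin{equation}\label{master}
\sd(\nu_\omega)^2+m_\omega^2\|B_E\|^2\leq\kappa\sigma^2m_\omega^2+\kappa\,|\Cov(x,\nu_\omega)|^2 .
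\end{equation}
\end{lemma}

\begin{proof}
We use the usual cut-off functions (cf.\ \cite{BBJ,Ro}). For $j\geq2$, cover the compact set $(\partial E\setminus\Sigma)\cap\overline B_{2j}$ by finitely many balls $B_{r_i}(y_i)$ centered on it, with $r_i<1/j$, and let
\[
\eta_j(x):=\min\Bigl\{1,\ (2-|x|/j)_+,\ \min_i\,(|x-y_i|/r_i-1)_+\Bigr\}.
\]
These Lipschitz functions have compact support in $\Sigma$ and tend to $1$ pointwise on $\Sigma$. By Theorem~\ref{standard}, $\|\nabla\eta_j\|^2\leq j^{-2}+C_j\sum_ir_i^{n-3}$, and the coverings can be chosen so that $\|\nabla\eta_j\|\to0$.

The operator $Lu:=\Delta u-\la x,\nabla u\ra$ satisfies $\E[fLu]=-\E\la\nabla f,\nabla u\ra$ for smooth $u$ and compactly supported Lipschitz $f$. Recall that $\Delta x_\omega=-\Hh\nu_\omega$ and $\Delta\nu_\omega=-|B_E|^2\nu_\omega+\la\nabla\Hh,\omega\ra$ \cite[Chapter~10]{Gi}, and that $\la\nabla\la x,\nu\ra,\omega\ra=\la x,\nabla\nu_\omega\ra$ by the symmetry of the second fundamental form. With \eqref{euler} these give
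\begin{equation}\label{pde}
-Lx_\omega=x_\omega-\lambda\nu_\omega+\kappa\la m,x\ra\nu_\omega,\qquad-L\nu_\omega=V\nu_\omega-\kappa m_\omega .
\end{equation}

Let $X_j:=\max_\omega\|\eta_jx_\omega\|$. Testing the first equation with $\eta_j^2x_\omega$, for a maximizing $\omega$, gives $(1-\kappa)X_j^2\leq1+(|\lambda|+2\|\nabla\eta_j\|)X_j$. By Fatou's lemma, $\|x_\omega\|\leq(|\lambda|+1)/(1-\kappa)$ for all $\omega$. So $x_\omega$ is admissible, and $\kappa\|\la m,x\ra\|\leq1$ by \eqref{small}. Testing the same equation with $\eta_jf$ and letting $j\to\infty$ now gives \eqref{position}.

Next fix $\psi\in C_c^\infty(\Sigma)$ with $\E\psi=1$. For a bounded admissible $f$, the functions $f_j:=\eta_jf-\E[\eta_jf]\psi$ have zero mean and compact support, so after mollification \eqref{stable} applies to them. The choice $f=1$ shows that $\|f_jB_E\|$ is bounded, whence $\|B_E\|<\infty$ by Fatou's lemma. Thus $\nu_\omega$ is admissible. Letting $j\to\infty$ then extends \eqref{stable} to all bounded admissible $f$ with zero mean. Testing the second equation in \eqref{pde} with $\eta_jf$ gives \eqref{normal} in the limit.

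Finally take $f=\nu_\omega-m_\omega$. By \eqref{normal}, $Q(\nu_\omega,f)=0$ and $Q(\nu_\omega,1)=-\kappa m_\omega$, while $Q(1,1)=-\|B_E\|^2-\kappa|m|^2$. Therefore
\[
Q(f,f)=-m_\omega Q(1,\nu_\omega)+m_\omega^2Q(1,1)=m_\omega^2\bigl(\kappa\sigma^2-\|B_E\|^2\bigr),
\]
and \eqref{stable} becomes \eqref{master}.
\end{proof}

\section{Reduction to the two dimensional case}\label{sec2d}

\noindent
We say that $E$ is \emph{one dimensional} if, after a rotation, $\nu=\pm e_1$ at every point of $\Sigma$. Since $D\chi_E=-\nu\,\Ha^{n-1}|_\Sigma$, this means that $E=F\times\R^{n-1}$ for some $F\subset\R$.

\begin{theorem}\label{two}
If $E$ is not one dimensional, then after a rotation $\nu_j=0$ for all $j\geq3$, and
\begin{equation}\label{wedge}
m_2\neq0,\qquad\|B_E\|\leq\delta,\qquad\sd(\nu_2)\leq2\delta\sigma|m_2|,\qquad\frac1{|\lambda|}\leq\frac65\,\delta,\qquad\sigma>\frac23 .
\end{equation}
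\end{theorem}

\begin{proof}
The choice $f=x_\omega-\E x_\omega$ in \eqref{position} gives $\sd(x_\omega)^2\leq(|\lambda|\sd(\nu_\omega)+1)\sd(x_\omega)+1$, and hence
\begin{equation}\label{cacc}
\sd(x_\omega)\leq|\lambda|\sd(\nu_\omega)+2 .
\end{equation}
Let $d_1^2\geq d_2^2$, with $d_i\geq0$, be the two largest eigenvalues of the covariance matrix of $x$, and let $u_1,u_2$ be corresponding orthonormal eigenvectors. By \eqref{cacc} with $\omega=u_1,u_2$ and by \eqref{small},
\[
\delta\,(d_1^2+d_2^2)^{1/2}\leq\delta|\lambda|\sigma+3\delta<\sqrt{3/2},\qquad\text{so}\qquad\kappa d_2^2\leq\frac34 .
\]
The vector $\xi=\Cov(x,\nu_\omega)$ satisfies $|\xi|^2\leq\sd(\la x,\xi\ra)\sd(\nu_\omega)$. Thus $|\xi|\leq d_1\sd(\nu_\omega)$ always, and $|\xi|\leq d_2\sd(\nu_\omega)$ if $\xi\perp u_1$. The condition $\xi\perp u_1$ is linear in $\omega$, so it holds on a hyperplane. Choose an orthonormal basis of $\R^n$ such that $e_2,\dots,e_n$ span this hyperplane and $m_j=0$ for $j\geq3$. Then \eqref{master} gives
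\begin{equation}\label{good}
\tfrac14\sd(\nu_j)^2+m_j^2\|B_E\|^2\leq\kappa\sigma^2m_j^2\qquad\text{for }j\geq2 .
\end{equation}
Hence $\nu_j=0$ for $j\geq3$. If $m_2=0$, then also $\nu_2=0$ and $E$ is one dimensional. So $m_2\neq0$, and \eqref{good} with $j=2$ gives the bounds on $\|B_E\|$ and $\sd(\nu_2)$.

If $\kappa d_1^2\leq\frac34$, then \eqref{good} holds for $j=1$ as well. Summing over $j$ gives $\frac14\sigma^2\leq\kappa\sigma^2$, so $\sigma=0$, the normal is constant, and $E$ is again one dimensional. Therefore $\kappa d_1^2>\frac34$, and by \eqref{cacc}
\[
\delta|\lambda|\sigma\geq\delta d_1-2\delta>\frac{\sqrt3}2-\frac1{80}>\frac56 .
\]
Since $\sigma\leq1$ and $\delta|\lambda|\leq\frac65$, the last two bounds in \eqref{wedge} follow.
\end{proof}

\section{Reduction to the one dimensional case}\label{sec1d}

\begin{theorem}\label{one}
Every minimizer of $\G$ is one dimensional.
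\end{theorem}

The proof rests on a Wronskian identity. For a bounded admissible $f$, the potential $V$ cancels in $Q(\nu_2,f\nu_1)-Q(\nu_1,f\nu_2)$, and \eqref{normal} gives
\begin{equation}\label{wronskian}
\E\la\nabla f,\ \nu_1\nabla\nu_2-\nu_2\nabla\nu_1\ra=\kappa\,m_1\Cov(f,\nu_2)-\kappa\,m_2\Cov(f,\nu_1).
\end{equation}
For a planar curve and $\kappa=0$, this is the classical fact that the curvature times $e^{-|x|^2/2}$ is constant along a Gaussian stationary curve (see e.g.\ \cite[Section~3]{Mil}). We will apply \eqref{wronskian} to a function that is close to $\nu_1$ but has a very small gradient.

\begin{proof}[Proof of Theorem \ref{one}]
Suppose not, so that $\nu_1^2+\nu_2^2=1$ and \eqref{wedge} holds.

\medskip\noindent
\textbf{Step 1.} \emph{Both $\nu_1$ and $x_1/\lambda$ are close to a function with two values.}
Let $c:=(1-m_2^2)^{1/2}$, so that $\frac23<\sigma\leq c\leq1$. Let $\theta:=c$ where $\nu_1\geq0$ and $\theta:=-c$ elsewhere. Then
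\[
|\nu_1-\theta|\leq\frac{|\nu_1^2-c^2|}{c}=\frac{|\nu_2^2-m_2^2|}{c}\leq\frac{2|\nu_2-m_2|}{c},
\]
so $\|\nu_1-\theta\|\leq4\delta$ by \eqref{wedge}. Next, \eqref{position} with $\omega=e_1$ and $f=z:=x_1-\lambda\nu_1$ gives
\[
\|z\|^2\leq\|z\|+1+|\lambda|\,\|B_E\|\leq\|z\|+\tfrac{11}5 ,
\]
so $\|z\|\leq\frac52$. The function $t:=x_1/\lambda$ therefore satisfies $\|t-\nu_1\|\leq3\delta$, and $\|t-\theta\|\leq7\delta$.

\medskip\noindent
\textbf{Step 2.} \emph{The test function.}
Let $g(r):=c\sin(\pi r/(2c))$ and $f:=g(t)$. We have
\[
g(\theta)=\theta,\qquad g'(\theta)=0,\qquad|g|\leq1,\qquad|g'|\leq2,\qquad|g''|\leq4 .
\]
By Step 1,
\[
\|f-\nu_1\|\leq2\|t-\theta\|+\|\theta-\nu_1\|\leq18\delta,\qquad\|g'(t)\|\leq4\|t-\theta\|\leq28\delta .
\]
Since $|\nabla x_1|^2=1-\nu_1^2=\nu_2^2$, we obtain from \eqref{wedge}
\[
\|\nabla f\|=\frac{\|g'(t)\nu_2\|}{|\lambda|}\leq\frac65\,\delta\,\bigl(|m_2|\,\|g'(t)\|+2\sd(\nu_2)\bigr)\leq39\,\delta^2|m_2| .
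\]
Now use \eqref{wronskian}, together with $|\nu_1\nabla\nu_2-\nu_2\nabla\nu_1|\leq|B_E|$ and $|f|\leq1$:
\[
\delta^2|m_2|\,|\Cov(f,\nu_1)|\leq\|\nabla f\|\,\|B_E\|+\delta^2\sd(\nu_2)\leq41\,\delta^3|m_2| .
\]
As $m_2\neq0$, this gives $|\Cov(f,\nu_1)|\leq41\delta$. Hence
\[
\sigma^2=\Cov(f,\nu_1)+\Cov(\nu_1-f,\nu_1)+\sd(\nu_2)^2\leq41\delta+18\delta+4\delta^2\leq60\delta\leq\frac38 ,
\]
which contradicts $\sigma>\frac23$.
\end{proof}

\section{The one dimensional case}

\noindent
The following statement completes the proof of the Main Theorem.

\begin{theorem}
Every minimizer of $\G$ is a half-space $H_{\omega,s}$ or a strip $D_{\omega,s}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{one} we may take $E=F\times\R^{n-1}$. The Euler equation \eqref{euler} reads
\begin{equation}\label{euler1}
x_1(\nu_1+\kappa m_1)=\lambda,\qquad\nu_1=\pm1 .
\end{equation}
So $\partial F$ has at most one positive and one negative point. It does not meet $(-1,1)$, because $P_\gamma(E)\leq P_D<e^{-1/2}$. Both $F$ and $(-1,1)$ have Gaussian measure greater than $\frac12$, so $F$ contains $(-1,1)$. After a reflection,
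\[
F=(-\alpha,\alpha'),\qquad0<\alpha\leq\alpha'\leq\infty,\qquad\alpha<\infty .
\]

Suppose that $\gamma(E)\neq\phi(s)$. Then the volume penalization is differentiable at $E$, and the vanishing of the first variation of $\G$ gives $|\lambda|=\Lambda$. By \eqref{euler1} and $\kappa\leq\frac75s^{-2}$ we get $\alpha\geq(s+1)/(1+\kappa)\geq s+\frac12$. Consequently
\[
\sqrt{2\pi}\,(1-\gamma(E))\leq2T(s+\tfrac12)\leq2e^{-s/2}T(s),
\]
contrary to \eqref{apriori}. Thus $\gamma(E)=\phi(s)$, and it only remains to exclude $\alpha<\alpha'<\infty$.

In that case set $r:=(\alpha'^2-\alpha^2)/4>0$ and $\ell:=(\alpha+\alpha')/2$. The two boundary hyperplanes have weights $e^{-\alpha^2/2}$ and $e^{-\alpha'^2/2}$, so
\[
m_1=-\tanh r,\qquad\sigma=1/\cosh r\in(0,1).
\]
By \eqref{euler1}, $\alpha'(1+\kappa m_1)=\alpha(1-\kappa m_1)$, which can be written as $\kappa\ell^2=r/\tanh r$. On $\Sigma$ the function $x_1-\ell\nu_1$ is constant, so $\Cov(x,\nu_1)=\ell\sigma^2e_1$. Inequality \eqref{master} with $\omega=e_1$, divided by $\sigma^2$, now gives
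\[
1\leq\kappa m_1^2+\kappa\ell^2\sigma^2=\kappa(1-\sigma^2)+\frac{r}{\sinh r}\,\sigma\leq2\kappa(1-\sigma)+\sigma .
\]
Hence $\kappa\geq\frac12$, contrary to \eqref{small}.
\end{proof}

\end{document}
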